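\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\tc}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ns}{\mathbin{\#}}

\begin{document}

\title[$L^2$-Betti numbers and topological complexity]{$L^2$-Betti numbers and the topological complexity of aspherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
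We prove that $\tc(K(\pi,1))\ge 2k+1$ whenever $\pi$ contains a virtually locally indicable subgroup with nonzero $k$-th $L^2$-Betti number. Nothing is assumed about $\pi$ or about the way in which the subgroup is embedded. When $k$ is the cohomological dimension of $\pi$ this determines the topological complexity. The proof detects the powers of the canonical class by homology with coefficients in the algebraic tensor product of two algebras of affiliated operators. By a different choice of coefficients we show that a closed aspherical manifold of dimension at least three has maximal topological complexity unless its fundamental group is generated by the non-cyclic centralisers of its nontrivial elements.

\vskip 0.3cm
\noindent MSC: 55M30, 20J05, 16S34
\end{abstract}

\maketitle

\section{Introduction}

A motion planning algorithm for a mechanical system with configuration space $X$ assigns to each pair of configurations a path joining them. It is therefore a section of the fibration $p:PX\to X\times X$ which sends a path to its endpoints. Such a section can rarely be continuous, and M. Farber \cite{F} proposed to count the continuous rules which it requires.

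\begin{definition}
The \emph{topological complexity} $\tc(X)$ is the least number of open sets needed to cover $X\times X$ so that $p$ has a continuous section over each of them. It is infinite if there is no finite cover of this kind.
\end{definition}

We use the unreduced convention, so a point has complexity $1$. All groups and cell complexes in this paper are countable.

The number $\tc(X)$ is a homotopy invariant, so for $X=K(\pi,1)$ it is an invariant of the group $\pi$. Farber asked for an algebraic description of it. The Lusternik--Schnirelmann category of such a space is $\cd(\pi)+1$, by the theorems of Eilenberg--Ganea \cite{EG} and Stallings--Swan. The inequalities $\cat(X)\le\tc(X)\le\cat(X\times X)$ of \cite{F} then give
\begin{equation}\label{range}
\cd(\pi)+1\ \le\ \tc(X)\ \le\ 2\,\cd(\pi)+1 .
\end{equation}

M. Farber and S. Mescher \cite{FM} showed that the obstructions to maximality are located in the centralisers of nontrivial elements, and they computed $\tc$ of a torsion-free hyperbolic group to within one. A. Dranishnikov \cite{Dr} found the exact value using the Bredon-theoretic description of \cite{FGLO}, and K. Li \cite{Li} treated toral relatively hyperbolic groups. The general estimate of \cite{EFMO} is effective when the centralisers have small dimension. In another direction, M. Grant, G. Lupton and J. Oprea \cite{GLO} proved that $\tc(X)\ge \cd(A\times B)+1$ if the subgroups $A,B\subset\pi$ satisfy $A\cap gBg^{-1}=1$ for all $g\in\pi$.

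All of these results need control of conjugation in the whole of $\pi$. This is not surprising, because $\tc$ can drop on passing to a larger group. For instance $\Z^2*\Z$ contains $\Z^2*\Z^2$, and by \cite{CP} their complexities are $4$ and $5$ respectively. Our main result is a lower bound which depends only on the isomorphism type of a subgroup, and which can reach the top of the range (\ref{range}).

The bound is expressed through $L^2$-Betti numbers. These are known to obstruct small covers by amenable sets, see R. Sauer \cite{Sauer} and the discussion in \cite{EM}. That method does not apply directly to motion planning, where the sets of the cover may carry a copy of the whole group $\pi$.

\section{Statements of the main results}

A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. This class is closed under subgroups and extensions. It contains the torsion-free one-relator groups, the bi-orderable groups, the residually poly-$\Z$ groups and the fundamental groups of special cube complexes. We write $b_k^{(2)}(A)\in[0,\infty]$ for the $k$-th $L^2$-Betti number of a group $A$, see \cite{Luck}.

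\begin{theorem}\label{thm1}
Let $X$ be an aspherical cell complex with fundamental group $\pi$. If $\pi$ contains a virtually locally indicable subgroup $A$ with $b_k^{(2)}(A)\neq0$, then
$$\tc(X)\ge 2k+1 .$$
In particular, if $k=\cd(\pi)$ then $\tc(X)=2\,\cd(\pi)+1$.
\end{theorem}

Theorem \ref{thm1} is a special case of the next statement.

\begin{theorem}\label{thm2}
Let $X$ be an aspherical cell complex with fundamental group $\pi$. Let $\Z^r\times A$ and $B$ be subgroups of $\pi$, where $r\ge0$, $b_i^{(2)}(A)\ne0$ and $b_j^{(2)}(B)\neq0$. Assume one of the following:
\begin{enumerate}
\item $(\Z^r\times A)\cap gBg^{-1}$ is virtually locally indicable for every $g\in\pi$;
\item the centraliser of every nontrivial element of $\pi$ is virtually locally indicable.
\end{enumerate}
Then $\tc(X)\ge r+i+j+1$.
\end{theorem}

Condition (1) holds as soon as one of $A$, $B$ is virtually locally indicable. It replaces the trivial intersections of \cite{GLO}, and condition (2) replaces the cyclic centralisers of \cite{FM}. The price is that dimensions are replaced by degrees of nonzero $L^2$-Betti numbers.

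The top $L^2$-Betti number of a closed aspherical manifold vanishes, so the second assertion of Theorem \ref{thm1} does not apply to its fundamental group. For manifolds we weaken the hypothesis of cyclic centralisers in a different way. We denote by $C(g)$ the centraliser of $g$.

\begin{theorem}\label{thm3}
Let $X$ be a closed aspherical manifold of dimension $n\ge3$ with fundamental group $\pi$. If those centralisers $C(g)$, $g\ne1$, which are not cyclic generate a proper subgroup of $\pi$, then $\tc(X)=2n+1$.
\end{theorem}

These results do not give a formula for $\tc$ of an arbitrary group. We have also not been able to remove local indicability from Theorem \ref{thm1}.

\vskip 0.3cm
{\bf Question}: Does $b_k^{(2)}(\pi)\neq0$ imply $\tc(K(\pi,1))\ge2k+1$ for every group $\pi$?
\vskip 0.3cm

The theorems are proved in \S\ref{proofs}. In \S\ref{appl} we apply them to automorphism groups of free groups, to right-angled buildings, to residually poly-$\Z$ groups and to manifolds with acylindrical splittings.

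\section{The canonical class and the bar resolution}\label{can}

The group $\pi\times\pi$ acts on the set $\pi$ by $(a,b)\cdot x=axb^{-1}$, and hence on $\Z[\pi]$ and on its augmentation ideal $I$. Tensor products carry the diagonal action. We write $I^s$ for the $s$-th tensor power of $I$, and $\otimes_P$ for the coinvariants of a tensor product under a group $P$.

The extension $0\to I\to\Z[\pi]\to\Z\to0$ defines the \emph{canonical class} $\vv\in H^1(\pi\times\pi,I)$ of \cite{CF}. It restricts to zero on the diagonal, so the cup-length estimate \cite[Corollary 4.40]{Finv} gives
$$\vv^m\ne0\quad\Longrightarrow\quad\tc(K(\pi,1))\ge m+1 .$$

Put $R_s=\Z[\pi]\otimes I^s$. The exact sequences $0\to I^{s+1}\to R_s\to I^s\to0$ splice to a resolution $R_*$ of $\Z$ with $R_m/dR_{m+1}=I^m$. By \cite[Lemma 3.1]{FM}, if $F_*\to R_*$ is a chain map from a free resolution which covers the identity of $\Z$, then the composite $F_m\to R_m\to I^m$ represents $\vv^m$.

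For each $x\in\pi$ the elements $y-x$ with $y\ne x$ form a basis of $I$. Hence $R_s$ has the basis
$$[x_0,\dots,x_s]=x_0\otimes(x_1-x_0)\otimes\dots\otimes(x_s-x_{s-1}),\qquad x_l\in\pi,\quad x_l\neq x_{l-1},$$
which is permuted by $\pi\times\pi$. In this basis the differential is the alternating sum of faces, as computed in the proof of \cite[Lemma 3.1]{FM}. Thus $R_*$ is the normalised bar resolution of $\pi$. The stabiliser of $[x_0,\dots,x_s]$ is
\begin{equation}\label{stab}
\{(a,x_0^{-1}ax_0)\ :\ a \text{ commutes with } x_0x_1^{-1},\dots,x_{s-1}x_s^{-1}\}.
\end{equation}

Let $P\subset\pi\times\pi$ be a subgroup and let $M$ be a left $P$-module. The chain map $F_*\to R_*$ induces a homomorphism
$$\epsilon_m:H_m(P,M)\to H_m(R_*\otimes_PM).$$

\begin{lemma}\label{edge}
If $\epsilon_m\neq0$ for some $P$ and $M$, then $\tc(K(\pi,1))\ge m+1$.
\end{lemma}

\begin{proof}
By right exactness, $H_m(R_*\otimes_PM)$ is a subgroup of $I^m\otimes_PM$. If $\vv^m=0$, the map $F_m\to I^m$ factors through the differential $F_m\to F_{m-1}$. It then annihilates all cycles of $F_m\otimes_PM$, so $\epsilon_m=0$.
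\end{proof}

The next lemma is a homological counterpart of the obstruction theory of \cite{FM}.

\begin{lemma}\label{acyclic}
Suppose that $H_m(P,M)\ne0$, and that $H_{m-s}(H,M)=0$ whenever $0\le s<m$ and $H$ is the stabiliser in $P$ of a basis element $[x_0,\dots,x_s]$. Then $\tc(K(\pi,1))\ge m+1$.
\end{lemma}

\begin{proof}
The complex $R_*$ is free over $\Z$, so $R_*\otimes M$ is a resolution of $M$. This gives a spectral sequence
$$E^1_{s,q}=H_q(P,R_s\otimes M)\ \Longrightarrow\ H_{s+q}(P,M)$$
with edge homomorphism $\epsilon_m$. By Shapiro's lemma, $E^1_{s,q}$ is a direct sum of groups $H_q(H,M)$, one for each $P$-orbit of basis elements. So $E^1_{s,m-s}=0$ for $s<m$, and $\epsilon_m$ is injective. Now apply Lemma \ref{edge}.
\end{proof}

\section{Complexity in the Linnell division ring}\label{compl}

Let $\U(G)\supset\C[G]$ be the algebra of operators affiliated with the von Neumann algebra of a group $G$. For $H\subset G$ we have $\U(H)\subset\U(G)$. We need three known facts.
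\begin{enumerate}
\item[(U1)] The number $b^{(2)}_k(G)$ is the dimension of the $\U(G)$-module $H_k(G,\U(G))$, see \cite[Chapter 8]{Luck}. In particular this module is nonzero if $b_k^{(2)}(G)\ne0$.
\item[(U2)] The subspaces $g\,\U(H)$, $g\in G/H$, are linearly independent. Indeed, $\U(H)$ is the Ore ring of fractions of the von Neumann algebra of $H$. After clearing denominators, a relation becomes one between $\ell^2$-functions supported on distinct cosets.
\item[(U3)] If $G$ is locally indicable, the division closure $D_G$ of $\C[G]$ in $\U(G)$ is a division ring. This is the theorem of A. Jaikin-Zapirain and D. L\'opez-\'Alvarez \cite[Theorem 1.1]{JL}; see also \cite[Lemma 10.39]{Luck}.
\end{enumerate}

In this section and the next, $G$ is locally indicable and $D=D_G$. For $H\subset G$, the ring $D_H$ is the division subring of $D$ generated by $\C[H]$.

Let $\phi:H\to\Z$ be an epimorphism with kernel $N$, and let $\phi(t)=1$. Put $\Lambda_a=t^aD_N$. By (U2), $\Lambda=\bigoplus_{a\in\Z}\Lambda_a$ is a skew Laurent polynomial ring over the division ring $D_N$. It is therefore an Ore domain, and $D_H$ is its ring of fractions. Hence $D_H$ embeds as a ring in each of the two division rings of skew Laurent series. We write the two expansions of $f\in D_H$ as
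$$\sum_{a\ge a_0}f_a^+\qquad\text{and}\qquad\sum_{b\le b_0}f_b^-,\qquad f_a^+\in\Lambda_a,\quad f^-_b\in\Lambda_b,$$
and call $f_a^+$ and $f_b^-$ the \emph{$\phi$-components} of $f$. Replacing $\phi$ by $-\phi$ interchanges the two expansions.

The following lemma is a version of the induction of I. Hughes \cite{Hu}, in the form given to it by W. Dicks, D. Herbera and J. S\'anchez \cite{DHS}. We include a proof of the statement we need.

\begin{lemma}\label{source}
There is a function $c$ from $D$ to the ordinals with the following properties.
\begin{enumerate}
\item[(a)] $c(gfh)=c(f)$ for $g,h\in G$ and $f\in D$.
\item[(b)] Call a nonzero $p\in D$ \emph{primitive} if there is a finitely generated subgroup $\sigma\subset G$, a \emph{source} of $p$, such that $p\in D_\sigma$ and the following holds: whenever $\sigma\subset H\subset G$ and $\phi:H\to\Z$ is an epimorphism with $\phi(\sigma)\ne0$, every $\phi$-component $p'$ of $p$ satisfies $c(p')<c(p)$. Then every nonzero $f\in D$ has the form $up$ with $u\in G$ and $p$ primitive.
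\end{enumerate}
\end{lemma}

By (a), the $G$-conjugates of a primitive element are primitive.

We denote by $\ns$ the natural sum of ordinals. It is commutative, associative and strictly increasing in each argument, and the ordinals smaller than $\omega^\alpha$ are closed under it.

\begin{proof}
Define expressions and terms recursively. An \emph{expression} is a finite formal sum $e=\tau_1+\dots+\tau_l$ of terms, possibly empty. A \emph{term} is a formal product
$$\tau=\lambda\, g\, e_1^{-1}\cdots e_r^{-1},\qquad \lambda\in\C^\times,\quad g\in G,\quad r\ge0,$$
in which the $e_k$ are expressions with nonzero values $|e_k|\in D$. Assign ordinals to them by
$$o(e)=\omega^{o(\tau_1)}\ns\cdots\ns\omega^{o(\tau_l)},\qquad o(\tau)=\omega^{o(e_1)}\ns\cdots\ns\omega^{o(e_r)} .$$
Conjugating all group elements in an expression by a fixed element conjugates its value and preserves its ordinal. This allows us to move group elements to the left of a product. So $|\tau||\tau'|$ is the value of a term of ordinal $o(\tau)\ns o(\tau')$. Consequently the values of expressions form a division subring containing $\C[G]$, which is all of $D$. Put
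$$c(f)=\min\{o(e): |e|=f\}.$$
Property (a) is clear.

Call $e$ \emph{reduced} if one of its terms has $g=1$ and all the expressions $e_k$ occurring in its terms are reduced. If $|e|\ne0$, then $|e|=u|e'|$ with $u\in G$, $e'$ reduced and $o(e')=o(e)$. To see this, reduce the $e_k$ by induction, move the resulting group elements to the left of each term, and factor out the group element of the first term. Let $\sigma(e)$ be the subgroup generated by all group elements occurring in $e$ at any depth, so that $|e|\in D_{\sigma(e)}$. To prove (b) it suffices to establish the following statement, for all $\phi$.

\smallskip
$(*)$ \emph{If $e$ is reduced, $\sigma(e)\subset H$ and $\phi(\sigma(e))\neq0$, then $c(|e|^+_a)<o(e)$ for all $a$.}
\smallskip

We use induction on the depth of $e$. Let $\tau=\lambda g e_1^{-1}\cdots e_r^{-1}$ be a term of $e$. If $\phi(\sigma(e_k))=0$, then $|e_k|^{-1}\in\Lambda_0$.

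Suppose instead that $\phi(\sigma(e_k))\ne0$, and put $f=|e_k|$ and $\alpha=o(e_k)$. The finite sums of values of terms of ordinal less than $\omega^\alpha$ form a subring $T_\alpha\subset D$. By induction each $f_a^+$ has an expression of some ordinal $\beta<\alpha$. The terms of that expression have ordinal at most $\beta<\omega^\alpha$, so $f_a^+\in T_\alpha$. If $f_a^+\ne0$, its inverse is the value of a term of ordinal $\omega^\beta$, and also lies in $T_\alpha$. Inverting the series $\sum f_a^+$ by the geometric series, we find that every $(f^{-1})^+_a$ lies in $T_\alpha$.

There are thus two kinds of terms. If $\phi$ vanishes on all the $\sigma(e_k)$, then $|\tau|\in\Lambda_{\phi(g)}$. Otherwise every $|\tau|^+_a$ is a finite sum of values of terms of ordinal less than $o(\tau)$. We obtain an expression for $|e|_a^+$ from $e$ by deleting the terms of the first kind with $\phi(g)\ne a$, and replacing each term of the second kind by finitely many smaller terms. This lowers the ordinal unless all terms are of the first kind and have $\phi(g)=a$. In that case $a=0$, because $e$ is reduced, and so $\phi(\sigma(e))=0$. This proves $(*)$.
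\end{proof}

\section{Flatness of the tensor square}\label{flat}

Let $S=D\otimes_\C D$, regarded as a left $\C[G]$-module by $g(\xi\otimes\eta)=g\xi\otimes g\eta$. Right multiplication by any element of the ring $S$ is an endomorphism of this module.

\begin{theorem}\label{thm4}
If $G$ is locally indicable, the inclusion of any finitely generated submodule into $S$ factors through a free $\C[G]$-module. In particular $S$ is flat.
\end{theorem}

The vanishing of $\Tor_q(D,D)$ for $q>0$ appears in the recent preprints \cite{SV,LR}, and in \cite{LR} it is deduced from flatness of the tensor square. We claim no priority for flatness. The proof below is independent of those papers and applies to every locally indicable group.

\begin{proof}
Let $F=(\xi_i\otimes\eta_i)_i$ be a finite family of nonzero elementary tensors. Let $\langle F\rangle$ be the $\C[G]$-submodule it generates, and let $\iota_F:\langle F\rangle\to S$ be the inclusion. We show that $\iota_F$ factors through a free module, by transfinite induction on
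$$\mu(F)=\mathop{\#}_i\ \omega^{\,c(\xi_i)\ns c(\eta_i)} .$$
This suffices, because $S$ is the directed union of the modules $\langle F\rangle$ and $\Tor$ commutes with directed unions. We may assume that $F$ is not empty.

\emph{Step 1: normalisation.} Translating one member of $F$ by an element of $G$ changes neither $\langle F\rangle$ nor $\mu(F)$. So we may assume that every $\xi_i$ is primitive. If $\eta_1=wq$ with $w\in G$ and $q$ primitive, then $\eta_1w^{-1}$ is primitive. Right multiplication by $1\otimes w^{-1}$ is an automorphism of $S$ preserving $\mu$. After applying it to $F$ we may write
$$\eta_i=w_iq_i,\qquad w_i\in G,\quad q_i\text{ primitive},\quad w_1=1 .$$
Let $H$ be generated by the $w_i$ and by sources of the $\xi_i$ and $q_i$. This group is finitely generated, and $F$ lies in $S_H=D_H\otimes_\C D_H$. Put $Y=\C[H]\cdot F$. By (U2) the subspaces $gS_H$, $g\in G/H$, are independent, so
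\begin{equation}\label{ind}
\langle F\rangle=\C[G]\otimes_{\C[H]}Y .
\end{equation}
If $H=1$ this module is free and we are done. Otherwise choose an epimorphism $\phi:H\to\Z$.

\emph{Step 2: graded pieces.} We expand the two tensor factors in opposite directions. For $m\in\Z$ define
$$\theta_m:S_H\to S_H,\qquad\theta_m(\xi\otimes\eta)=\sum_{a-b=m}\xi_a^+\otimes\eta_b^- .$$
The sum is finite, since $a$ is bounded below and $b$ is bounded above. An element $h\in H$ shifts both $a$ and $b$ by $\phi(h)$, so $\theta_m$ is $H$-equivariant. Let $F_m$ be the finite family of all nonzero tensors $(\xi_i)_a^+\otimes(\eta_i)_b^-$ with $a-b=m$. Then $\theta_m(Y)\subset\langle F_m\rangle$. By (\ref{ind}), $\theta_m|Y$ extends to a $\C[G]$-homomorphism $\tilde\theta_m:\langle F\rangle\to\langle F_m\rangle$.

We claim that $\mu(F_m)<\mu(F)$. Suppose that $\phi$ is nonzero on the source of $\xi_i$ or of $q_i$. By Lemma \ref{source}, each tensor $\xi\otimes\eta$ which the $i$-th member contributes to $F_m$ then satisfies $c(\xi)\ns c(\eta)<c(\xi_i)\ns c(\eta_i)$. If $\phi$ vanishes on both sources, then $\xi_i\in\Lambda_0$ and $\eta_i\in\Lambda_{\phi(w_i)}$. In this case the $i$-th member contributes itself if $m=-\phi(w_i)$, and nothing otherwise. So the claim could fail only if $\phi$ vanished on all the sources and $\phi(w_i)=-m$ for all $i$. Since $w_1=1$, this would force $\phi=0$.

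\emph{Step 3: reconstruction from finitely many pieces.} By the Ore condition there are nonzero $\alpha,\beta\in\Lambda$ with $\xi_i\alpha\in\Lambda$ and $\eta_i\beta\in\Lambda$ for all $i$. Each $y\in\Lambda\otimes_\C\Lambda$ is the finite sum of the $\theta_m(y)$. So there is a finite set $J\subset\Z$ such that
\begin{equation}\label{rec}
y\,(\alpha\otimes\beta)=\sum_{m\in J}\theta_m\bigl(y\,(\alpha\otimes\beta)\bigr)
\end{equation}
for all $y$ in $F$, and hence by equivariance for all $y\in Y$. Write $\alpha=\sum\alpha_k$ and $\beta=\sum\beta_l$ with $\alpha_k\in\Lambda_k$ and $\beta_l\in\Lambda_l$. Both expansions are ring homomorphisms, so
$$\theta_m\bigl(y\,(\alpha\otimes\beta)\bigr)=\sum_{k,l}\theta_{m-k+l}(y)\,(\alpha_k\otimes\beta_l).$$
Substitute this in (\ref{rec}) and multiply on the right by $\alpha^{-1}\otimes\beta^{-1}$. We obtain elements $\gamma_m\in S_H$, almost all zero, such that $y=\sum_m\theta_m(y)\gamma_m$ for every $y\in Y$. If $\rho_m:S\to S$ denotes right multiplication by $\gamma_m$, it follows that
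$$\iota_F=\sum_m\rho_m\circ\iota_{F_m}\circ\tilde\theta_m .$$
By Step 2 and the induction hypothesis, each summand factors through a free module. Hence so does this finite sum.
\end{proof}

\begin{corollary}\label{vanish}
Let $H$ be a virtually locally indicable group with injective homomorphisms $H\to A$ and $H\to B$ to arbitrary groups. Then $H_q(H,\U(A)\otimes_\C\U(B))=0$ for all $q\ge1$.
\end{corollary}

\begin{proof}
The coefficients form a complex vector space, so by transfer we may pass to a subgroup of finite index and assume that $H$ is locally indicable. Then $\U(A)$ and $\U(B)$ are left vector spaces over $D_H$. As a $\C[H]$-module, their tensor product is therefore a direct sum of copies of $D_H\otimes_\C D_H$, and it is flat by Theorem \ref{thm4}.
\end{proof}

It matters here that the tensor product is not completed. With $\U(A\times B)$ as coefficients, the $q$-th homology of $H$ has dimension $b_q^{(2)}(H)$.

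\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $m=r+i+j$. By (\ref{range}) we may assume that $\cd(\pi)<m$. We apply Lemma \ref{acyclic} to
$$P=(\Z^r\times A)\times B,\qquad M=\U(A)\otimes_\C\U(B),$$
where $\Z^r$ acts trivially and $A$ and $B$ act by left multiplication on their factors. By the K\"unneth theorem over $\C$, the space $H_m(P,M)$ contains
$$H_r(\Z^r,\C)\otimes_\C H_i(A,\U(A))\otimes_\C H_j(B,\U(B)),$$
which is nonzero by (U1).

Let $H$ be the stabiliser in $P$ of $[x_0,\dots,x_s]$, where $s<m$. We must show that $H_{m-s}(H,M)=0$. By (\ref{stab}), both projections of $H$ to $\pi$ are injective. For $s=0$ the vanishing follows from $\cd(H)\le\cd(\pi)<m$. For $s\ge1$, the first projection of $H$ is contained both in $(\Z^r\times A)\cap x_0Bx_0^{-1}$ and in the centraliser of $x_0x_1^{-1}\ne1$. So under either hypothesis $H$ is virtually locally indicable.

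If the first projection of $H$ meets $\Z^r$ trivially, then $H$ maps injectively to $A$ and to $B$, and Corollary \ref{vanish} applies. Otherwise $H$ contains an element $h=(z,b)$ with $1\ne z\in\Z^r$. This element is central in $H$, because the first projection is injective. The element $b$ has infinite order, so $b-1$ is invertible in $D_{\langle b\rangle}\subset\U(B)$. Thus $h-1$ is an automorphism of the $H$-module $M$. Central elements act trivially on homology, so $H_*(H,M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm2} with $r=0$, $B=A$ and $i=j=k$. Condition (1) holds because subgroups of $A$ are virtually locally indicable. The last assertion follows from (\ref{range}).
\end{proof}

For Theorem \ref{thm3} we show that the top class survives in the part of $R_*$ on which $\pi\times\pi$ acts freely. This strategy, together with the use of compact supports, is borrowed from \cite{Dr}. Let $BH$ denote the simplicial bar construction of a group $H$, and put
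$$\K=\bigcup_{g\ne1}BC(g)\ \subset\ B\pi .$$

\begin{proposition}\label{carry}
Let $X$ be a closed aspherical $n$-manifold with fundamental group $\pi$ and orientation module $\Z^w$. If the fundamental class $[X]$ has nonzero image in $H_n(B\pi,\K;\Z^w)$, then $\tc(X)=2n+1$.
\end{proposition}

\begin{proof}
Write $\Gamma=\pi\times\pi$ and $\Gamma_2=1\times\pi$. The basis elements with nontrivial stabiliser span a subcomplex of $R_*$. The quotient $\bar R_*$ by this subcomplex consists of free $\Z[\Gamma]$-modules. By (\ref{stab}), $\bar R_*\otimes_{\Gamma_2}\Z^w$ is the normalised chain complex of the pair $(B\pi,\K)$ with coefficients in $\Z^w$.

For a $\Gamma_2$-module $V$, the coinduced $\Gamma$-module is $\Map(\pi,V)$, with the first factor acting by translation. Let $E_*$ be a finite free resolution of $\Z$ over $\Z[\pi]$, and put $E^*=\Hom_\pi(E_*,\Z[\pi])$. Taking coinvariants under the first factor, we have
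$$E_*\otimes_\pi\Map(\pi,V)=\Hom_\Z(E^*,V).$$
By Poincar\'e duality, $E^*$ is a complex of free abelian groups whose only cohomology is $\Z$ in degree $n$. So the right-hand side is chain equivalent to $V$ placed in degree $n$, naturally in $V$. Hence
$$H_{2n}(\Gamma,\Map(\pi,V))\cong H_n(\Gamma_2,V),$$
and the same holds in hyperhomology when $V$ is a nonnegative chain complex.

Put $M=\Map(\pi,\Z^w)$. For a complex $Q$ of $\Gamma$-modules, evaluation at $1$ has an adjoint $Q\otimes M\to\Map(\pi,Q\otimes\Z^w)$. This yields a homomorphism
$$H_{2n}(\Gamma,Q\otimes M)\to H_n(\Gamma_2,Q\otimes\Z^w)$$
which is natural in $Q$. It is an isomorphism for $Q=\Z$, and therefore for $Q=R_*$. Applying it to $R_*\to\bar R_*$, and using that $\bar R_*$ is free, we obtain a commutative square
$$
\begin{array}{ccc}
H_{2n}(\Gamma,M)&\longrightarrow&H_{2n}(\bar R_*\otimes_\Gamma M)\\[2pt]
\downarrow\simeq&&\downarrow\\[2pt]
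H_n(B\pi;\Z^w)&\longrightarrow&H_n(B\pi,\K;\Z^w).
\end{array}
$$
The lower map is nonzero by assumption, so the upper map is nonzero. The upper map factors through $\epsilon_{2n}$. Lemma \ref{edge} and (\ref{range}) now give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N\neq\pi$ be the subgroup generated by the non-cyclic centralisers of nontrivial elements. If $h\notin N$, then $C(h)$ is infinite cyclic, since it contains $h$. Put
$$\K'=BN\cup\bigcup_{h\notin N}BC(h).$$
If $g\ne1$ and $C(g)\not\subset N$, then $C(g)$ is cyclic and contains some $h\notin N$, so $C(g)\subset C(h)$. Hence $\K\subset\K'$.

If $h,k\notin N$ commute, then $C(h)=C(k)$, because both groups are abelian. So distinct groups $C(h)$ with $h\notin N$ intersect inside $N$. The chain complex of $(\K',BN)$ is therefore the direct sum of the chain complexes of the pairs $(BZ,B(Z\cap N))$, where $Z$ runs over these infinite cyclic groups. Such a pair has no homology above degree $2$. As $n\ge3$, the map $H_n(BN;\Z^w)\to H_n(\K';\Z^w)$ is onto.

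It follows that if $[X]$ came from $\K$, it would come from the cover of $X$ with fundamental group $N$. If this cover is infinite, its $n$-th homology vanishes. If it has finite degree $d\ge2$, the image of its $n$-th homology is generated by $d[X]$. In both cases $[X]$ is not in the image, and Proposition \ref{carry} applies.
\end{proof}

\section{Applications}\label{appl}

\begin{corollary}
Let $n\ge2$. If $\pi$ is a torsion-free subgroup of finite index in $\mathrm{Out}(F_n)$, then $\tc(K(\pi,1))=4n-5$. For such a subgroup of $\mathrm{Aut}(F_n)$ the value is $4n-3$.
\end{corollary}

\begin{proof}
The dimension $d=\cd(\pi)$ is $2n-3$ in the first case and $2n-2$ in the second \cite{CV}. D. Gaboriau and C. No\^us \cite{GN} show that $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$ contain poly-free subgroups $A$ with $b_d^{(2)}(A)\ne0$. Poly-free groups are locally indicable, and $A\cap\pi$ has finite index in $A$. So Theorem \ref{thm1} applies to $A\cap\pi$.
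\end{proof}

\begin{corollary}
Let $L$ be a flag complex of dimension $n-1\ge1$ with $m$ vertices and $H_{n-1}(L;\Q)\ne0$, and let $q\ge m$. Let $\Gamma$ be the graph product of copies of $\Z/(q+1)$ over the $1$-skeleton of $L$, and let $A$ be the kernel of $\Gamma\to(\Z/(q+1))^m$. Then $\tc(K(A,1))=2n+1$, and $\tc(K(\pi,1))\ge2n+1$ for every group $\pi$ containing $A$.
\end{corollary}

\begin{proof}
The group $A$ acts freely and cocompactly on the right-angled building of $\Gamma$, which is contractible of dimension $n$ \cite{Davis}. The quotient is a special cube complex in the sense of \cite{HW}, so $A$ embeds in a right-angled Artin group and is locally indicable.

The chambers of the building are indexed by $\Gamma$, and each is a cone on the barycentric subdivision of $L$. Let $z$ be the cone on a nonzero $(n-1)$-cycle of $L$, and let $|\gamma|$ be the syllable length of $\gamma\in\Gamma$. Following J. Dymara \cite{Dy}, consider the chain
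$$\sum_{\gamma\in\Gamma}(-q)^{-|\gamma|}\,\gamma z .$$
Each coset of a vertex group has one shortest element and $q$ elements which are longer by one. So the boundary terms cancel and the chain is a cycle. At most $m(m-1)^{l-1}q^l$ elements have length $l\ge1$, so the cycle is square summable. It lies in the top dimension, whence $b_n^{(2)}(A)\neq0$. Apply Theorem \ref{thm1}.
\end{proof}

If $L$ has no induced square, then $A$ is hyperbolic \cite{Meier}, and such complexes with nonzero top homology exist in every dimension \cite{JS}. For these hyperbolic groups the value found in \cite{Dr} is a lower bound for the complexity of every larger group.

Theorem \ref{thm1} can also be read as a structure theorem for groups of non-maximal complexity. The next statement covers, for example, all compact special cube complexes.

\begin{corollary}
Let $X$ be a finite aspherical complex whose fundamental group $\pi$ is residually poly-$\Z$, and let $n=\cd_\Q(\pi)$. If $\tc(X)\le2n$, then $\pi$ has a normal subgroup $N$ such that $\pi/N$ is poly-$\Z$ and $\cd_\Q(N)<n$.
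\end{corollary}

\begin{proof}
Theorem \ref{thm1} gives $b_n^{(2)}(\pi)=0$. For a residually poly-$\Z$ group of type $\mathrm{FP}(\Q)$ this is equivalent to the existence of $N$, by a theorem of S. Fisher and P. S\'anchez-Peralta \cite[Theorem 1.1]{FSP}.
\end{proof}

\begin{corollary}
Let $X$ be a closed aspherical manifold of dimension $n\ge3$. Suppose that $\pi_1(X)$ is an HNN extension, and that no nontrivial element fixes an unbounded subtree of the Bass--Serre tree pointwise. Then $\tc(X)=2n+1$.
\end{corollary}

\begin{proof}
If $g$ is hyperbolic, then $C(g)$ acts faithfully by translations on the axis of $g$, and so is cyclic. If $g\ne1$ is elliptic, then $C(g)$ preserves the bounded subtree fixed by $g$, and so fixes a vertex. Hence all non-cyclic centralisers lie in the kernel of the epimorphism $\pi_1(X)\to\Z$ which counts the stable letter. Apply Theorem \ref{thm3}.
\end{proof}

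\end{document}
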